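\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{Irregularity of worm sublaplacians via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the boundary of a Diederich--Fornaess worm domain, and let $P=X_1^\dagger X_1+X_2^\dagger X_2$ be a worm sublaplacian on $M$. Dall'Ara recently proved that $P$ is not exactly regular: for some $k$, its solution operator does not preserve $H^k(M)$. We give a short proof of this theorem, with an explicit $k$. The proof combines the weak maximum principle with an average over translates of a Fej\'er kernel. It needs no hypoellipticity and no limiting boundary value problem, and it uses the form of $P$ only along the interior of the characteristic annulus. For this reason it also applies to every smooth bounded pseudoconvex domain in $\mathbb{C}^2$ whose boundary contains a Riemann surface with nonzero D'Angelo class.
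\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem}
This paper is about the global Sobolev regularity of sublaplacians
\[
P=\sum_j X_j^\dagger X_j .
\]
Here the $X_j$ are finitely many smooth real vector fields on a closed manifold $M$, and adjoints refer to a smooth positive measure $\mu$ of mass one. In the cases of interest, for each $f\in L^2(M,\mu)$ of zero average the equation $Pu=f$ has exactly one solution of zero average with $u,X_ju\in L^2(M,\mu)$. Following \cite[Definition 2.10]{DallAra2026}, one calls $P$ \emph{exactly regular of order $k$} if this solution lies in the Sobolev space $H^k(M)$ whenever $f$ does.

The main theorem of Dall'Ara's paper \cite[Theorem 4.5]{DallAra2026} concerns \emph{worm sublaplacians}, which are built from the complex tangent directions to the boundary of a Diederich--Fornaess worm domain. It states that each of them fails to be exactly regular of some order. Our purpose is to give a simpler proof.

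\subsection{Informal description of the proof}
The boundary of a worm contains an annulus tangent to the vector fields. Let $\theta$ be the angle on the annulus, $t$ a suitable transversal coordinate, and $\alpha$ the winding parameter of the worm. For small $t>0$, the vector fields almost annihilate the circle-valued function
\[
\phi=\theta+\frac{\log t}{2\alpha},
\]
whose level sets spiral towards the annulus. So multiplication by a function $F(\phi)$ almost commutes with $P$.

Place a datum with profile $F(\phi)\geq0$ at height $t\approx\epsilon$, and look at the solution at a much smaller height $t\approx\delta\epsilon$. Comparison with a barrier of size $t^\gamma$ suggests that the solution is at least a multiple of $\delta^\gamma F(\phi)$ there. At that height the level sets of $\phi$ are $1/\delta$ times closer together, and an $H^k$ estimate allows such fast oscillations only with amplitude $O(\delta^{k-1/2})$. A lower bound does not by itself force a function to oscillate. However, if $F$ is sharply peaked and we average over its translates, the two bounds apply to the same quantity. The outcome is $k\leq\gamma+\frac12$.

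Lemma \ref{lem:averaging} makes this rigorous. The failure of exact regularity (Theorem \ref{thm:worm}) then follows from a first order computation along the annulus.

\subsection{Antecedents}
The earlier arguments descend from Barrett's theorem on the Bergman projection of the worm \cite{Barrett1992}, which was also an ingredient in Christ's disproof of global regularity for the $\bar\partial$-Neumann problem \cite{Christ1996}. In \cite{Christ1995}, Christ treated real operators on surfaces that are elliptic off a segment. He showed that rescaled solutions converge weakly to a solution of a model equation, and that ellipticity off the segment imposes a Dirichlet condition on the limit.

Dall'Ara extended this to characteristic hypersurfaces \cite[Lemma 3.7]{DallAra2026}. His proof for the worm enlarges the annulus by a flow, takes a weak scaling limit, and derives the Dirichlet condition from H\"ormander's hypoellipticity theorem. It then solves the model problem by Fourier analysis, proves uniqueness, and finds the singularity by shifting a contour. The proof below has none of these steps. They serve to identify the solution, whereas we only bound it from below, and for that a subsolution supported away from the boundary circles is enough.

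Several ingredients are borrowed. Testing the $H^k$ estimate on data concentrated at distance $\epsilon$ from the characteristic set is the idea of Barrett and Christ. Truncated homogeneous functions like our barrier occur, as singular solutions of the model problem, in \cite[Lemma 3.1]{Christ1995}. The function $\phi$ and the critical exponent appear in \cite[Propositions 4.3 and 4.4]{DallAra2026}. The proof of the maximum principle is the classical truncation argument. The averaging step is modeled on Wiener's recovery of the atoms of a measure from means of its Fourier coefficients \cite[Section I.7]{Katznelson}. What appears to be new is the use of positivity and averaging in place of the model problem.

No result of \cite{DallAra2026} or \cite{Christ1995} is used in the proofs. We do not recover the scaling lemma or the asymptotic expansion of \cite{DallAra2026}, and we make no claim about global $C^\infty$ regularity.

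\subsection{Plan of the paper}
Section \ref{sec:resolvent} records two elementary facts about $P+\lambda$. Section \ref{sec:averaging} contains the averaging lemma, and Section \ref{sec:worm} applies it to the worm. The final Section \ref{sec:general}, which is not needed for the main theorem, treats general Riemann surfaces in pseudoconvex boundaries.

\section{Positivity of the resolvent}\label{sec:resolvent}

\subsection{Setup}
Let $M$, $X_j$, $\mu$ and $P$ be as in the introduction. We write $\langle\cdot,\cdot\rangle$ and $\lVert\cdot\rVert$ for the scalar product and norm of $L^2(M,\mu)$, and we put $u^+=\max(u,0)$ and $\T=\R/2\pi\mathbb{Z}$.

\begin{dfn}
The operator $P$ is solvable in $H^k$ if every $f\in H^k(M)$ of zero average equals $Pu$ for some $u\in H^k(M)$.
\end{dfn}

Exact regularity of order $k$ obviously implies solvability in $H^k$. We will disprove the latter property, so we need no existence or uniqueness theory for $P$.

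\subsection{Two lemmas on $P+\lambda$}

\begin{lem}[Weak maximum principle]\label{lem:max}
Let $\lambda>0$, and let $u\in H^1(M)$ be such that $g=(P+\lambda)u\in L^2(M,\mu)$. Then $\lambda\lVert u\rVert\leq\lVert g\rVert$. If $u$ is real, then also $\lambda\lVert u^+\rVert\leq\lVert g^+\rVert$.
\end{lem}

\begin{proof}
The identity $\langle g,h\rangle=\sum_j\langle X_ju,X_jh\rangle+\lambda\langle u,h\rangle$ holds for smooth $h$, hence for all $h\in H^1(M)$. Taking $h=u$ gives the first claim. If $u$ is real, then $u^+\in H^1(M)$ and $X_ju^+=1_{\{u>0\}}X_ju$ \cite[Lemma 7.6]{GT}. Taking $h=u^+$ gives $\lambda\lVert u^+\rVert^2\leq\langle g,u^+\rangle\leq\lVert g^+\rVert\,\lVert u^+\rVert$.
\end{proof}

\begin{lem}[Resolvent]\label{lem:resolvent}
Suppose that $P$ is solvable in $H^k$, where $k\geq1$. For every sufficiently small $\lambda>0$ there is a bounded operator $G$ on $H^k(M)$ with $(P+\lambda)G=\mathrm{Id}$. It preserves real functions and satisfies $\lVert Gf\rVert\leq\lambda^{-1}\lVert f\rVert$.
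\end{lem}

\begin{proof}
Let $\mathcal{H}\subseteq H^k(M)$ be the subspace of functions of zero average. The space $\{u\in\mathcal{H}\colon Pu\in\mathcal{H}\}$ is a Hilbert space in the graph norm, and $P$ maps it onto $\mathcal{H}$. By the open mapping theorem there is a bounded operator $R$ on $\mathcal{H}$ with $PR=\mathrm{Id}$. If $\lambda\lVert R\rVert_{\mathcal{H}\to\mathcal{H}}<1$, set $G=R(\mathrm{Id}+\lambda R)^{-1}$ on $\mathcal{H}$ and $G=\lambda^{-1}$ on constants. Then $(P+\lambda)G=\mathrm{Id}$. The other claims follow from Lemma \ref{lem:max}, applied to $Gf$ and, for real $f$, to $\operatorname{Im}Gf$.
\end{proof}

\section{The averaging argument}\label{sec:averaging}

\subsection{Averaging lemma I: statement}\label{sec:statement}
Let $U$ be an open subset of $M$ identified with a product $S\times(-t_0,t_0)$, with points $(x,t)$. The manifold $S$ has no boundary and need not be compact. Assume that every $X_j$ is tangent to $S=\{t=0\}$. Equivalently, $X_j$ is a combination of $x$-derivatives and $t\partial_t$ with coefficients smooth on $U$. Consequently $X_j$, $X_j^\dagger$ and $P$ preserve each of the spaces $t^\gamma C^\infty(U)$ of functions on $U\cap\{t>0\}$.

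\begin{dfn}[Phases and barriers]\label{def:phase}
A phase is a $\T$-valued function
\[
\phi(x,t)=\theta(x)+\beta\log t\qquad(t>0),
\]
with $\theta:S\to\T$ smooth and $\beta\in\R\setminus\{0\}$, such that $X_j\phi\in tC^\infty(U)$ for all $j$.

A barrier of exponent $\gamma$ is a function $\psi(x)t^\gamma$, with $\psi\in C_c^\infty(S)$ nonnegative and not identically zero, such that for some $\lambda_0>0$
\[
P(\psi t^\gamma)=t^\gamma q,\qquad q\in C^\infty(U),\qquad q(x,0)\leq-\lambda_0\psi(x).
\]
\end{dfn}

\begin{lem}[Averaging lemma]\label{lem:averaging}
Suppose that $U$ carries a phase and a barrier of exponent $\gamma>1$. If $k$ is a positive integer and $P$ is solvable in $H^k$, then $k\leq\gamma+\frac12$.
\end{lem}

The proof takes up the next three subsections. Fix $\lambda\in(0,\lambda_0]$ and $G$ as in Lemma \ref{lem:resolvent}. Let $\epsilon>0$ be small, let $0<\delta\leq\frac12$, and let $F\geq0$ be a trigonometric polynomial on $\T$. Constants $C,c>0$ do not depend on $\epsilon$, $\delta$, $F$, or the integer $m$ below. Constants $C_F$ may depend in addition on $\lVert F\rVert_{C^2}$.

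For a function $g$ on $S\times(0,\infty)$, put $g_\epsilon(x,t)=g(x,t/\epsilon)$. In each use, $g_\epsilon$ vanishes outside a fixed compact subset of $U$. We extend it, and its products with functions of $\phi$, by zero from $U\cap\{t>0\}$ to $M$.

\subsection{Averaging lemma II: the lower bound}
Choose a smooth $\chi:\R\to[0,1]$ with $\chi(t)=1$ for $t\leq1$ and $\chi(t)=0$ for $t\geq2$. Set
\[
v(x,t)=\psi(x)t^\gamma\chi(t),\qquad K_\epsilon=\operatorname{supp}\psi\times(0,2\epsilon].
\]
Since $t\partial_t$ commutes with dilations, $v_\epsilon$, $X_jv_\epsilon$ and $(P+\lambda)v_\epsilon$ are bounded in absolute value by a constant $A>0$ independent of $\epsilon$. For $0<t\leq\epsilon$, the barrier property gives
\[
(P+\lambda)v_\epsilon=(t/\epsilon)^\gamma(q+\lambda\psi)\leq C\epsilon .
\]
Fix a nonnegative $f\in C_c^\infty(S\times(0,\infty))$ with $f\geq A$ on $\operatorname{supp}\psi\times[1,2]$. Then
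\begin{equation}\label{eq:sub}
(P+\lambda)v_\epsilon\leq f_\epsilon+C\epsilon1_{K_\epsilon}.
\end{equation}

Now multiply $v_\epsilon$ by $F(\phi)$. As $t\to0$, the functions $F(\phi)v_\epsilon$ and $X_j(F(\phi)v_\epsilon)$ are $O(t^\gamma)$ and their gradients are $O(t^{\gamma-1})$. Since $\gamma>1$, they belong to $C^1(M)$, so $P(F(\phi)v_\epsilon)$ may be computed pointwise. By the Leibniz rule,
\begin{multline*}
P(F(\phi)v_\epsilon)-F(\phi)Pv_\epsilon\\
=v_\epsilon\Bigl(F'(\phi)P\phi-F''(\phi)\sum_j(X_j\phi)^2\Bigr)-2F'(\phi)\sum_jX_j\phi\,X_jv_\epsilon .
\end{multline*}
Both $X_j\phi$ and $P\phi=\sum_jX_j^\dagger(X_j\phi)$ lie in $tC^\infty(U)$, so the right hand side is at most $C_F\epsilon1_{K_\epsilon}$. Using \eqref{eq:sub} and $F\geq0$, we get
\[
(P+\lambda)\bigl[F(\phi)v_\epsilon-G(F(\phi)f_\epsilon)\bigr]\leq C_F\,\epsilon1_{K_\epsilon}\qquad\text{on }M.
\]
Since $\mu(K_\epsilon)\leq C\epsilon$, Lemma \ref{lem:max} shows that the positive part of the function in square brackets has norm at most $C_F\epsilon^{3/2}$. We pair that function with $F(\phi)f_{\delta\epsilon}$, which is nonnegative and has norm at most $C_F\epsilon^{1/2}$. This gives
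\begin{equation}\label{eq:lower}
\bigl\langle F(\phi)^2v_\epsilon,f_{\delta\epsilon}\bigr\rangle\leq\bigl\langle G(F(\phi)f_\epsilon),F(\phi)f_{\delta\epsilon}\bigr\rangle+C_F\,\epsilon^2 .
\end{equation}

\subsection{Averaging lemma III: the upper bound}
For $m\in\mathbb{Z}$, put
\[
n=1+|m|,\qquad u=G(e^{im\phi}f_\epsilon),\qquad J_m=\langle u,e^{im\phi}f_{\delta\epsilon}\rangle .
\]
We claim that
\begin{equation}\label{eq:upper}
|J_m|\leq C\epsilon\bigl(\delta^{k+\frac12}+n^{-1}\bigr).
\end{equation}

The support of $f_\epsilon$ has measure at most $C\epsilon$, and $t\geq c\epsilon$ on it. Hence $\lVert e^{im\phi}f_\epsilon\rVert_{H^j}\leq C\epsilon^{1/2}(n/\epsilon)^j$ for $0\leq j\leq k$. As $G$ is bounded for the $L^2$ and $H^k$ norms, we have
\begin{equation}\label{eq:sobolev}
\lVert u\rVert_{H^j}\leq C\epsilon^{1/2}(n/\epsilon)^j
\end{equation}
for $j=0$ and $j=k$. The interpolation inequality $\lVert u\rVert_{H^j}\leq C\lVert u\rVert^{1-j/k}\lVert u\rVert_{H^k}^{j/k}$ extends \eqref{eq:sobolev} to all $0\leq j\leq k$.

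If $m=0$, then \eqref{eq:upper} follows from Cauchy--Schwarz. If $m\neq0$, we use the identity $t\partial_te^{im\phi}=im\beta e^{im\phi}$ to integrate by parts $k$ times. The functions $(t\partial_t)^jf_{\delta\epsilon}$, $j\leq k$, are uniformly bounded. They are supported in a set of measure at most $C\delta\epsilon$, on which $t\leq C\delta\epsilon$. Therefore
\begin{align*}
|J_m|&\leq Cn^{-k}\sum_{j=0}^k\int_{\operatorname{supp}f_{\delta\epsilon}}|t^j\partial_t^ju|\,d\mu\\
&\leq Cn^{-k}\sum_{j=0}^k(\delta\epsilon)^{j+\frac12}\lVert u\rVert_{H^j}
\leq C\epsilon\sum_{j=0}^k\delta^{j+\frac12}n^{j-k}.
\end{align*}
In the last sum each term with $j<k$ is at most $n^{-1}$, and \eqref{eq:upper} follows.

\subsection{Averaging lemma IV: conclusion}
Let $F$ be the Fej\'er kernel of order $N$, normalized in $L^2$:
\[
F(s)=\sum_{|m|<N}a_me^{ims},\qquad a_m=\frac{N-|m|}{\sqrt{N(2N^2+1)/3}}.
\]
Then $F\geq0$, $\sum_ma_m^2=1$ and $a_m^2\leq2/N$. Inequality \eqref{eq:lower} holds, with the same constant, for every translate $F(\cdot+\tau)$. Average it over $\tau\in\T$. By orthogonality of the characters $e^{im\tau}$, the result is
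\[
\langle v_\epsilon,f_{\delta\epsilon}\rangle\leq\sum_{|m|<N}a_m^2J_m+C_F\,\epsilon^2 .
\]
On $\operatorname{supp}\psi\times[\delta\epsilon,2\delta\epsilon]$ we have $v_\epsilon f_{\delta\epsilon}\geq A\delta^\gamma\psi$, so the left hand side is at least $c\,\epsilon\delta^{\gamma+1}$. Inserting \eqref{eq:upper} and dividing by $\epsilon$, we find
\[
c\,\delta^{\gamma+1}\leq C\delta^{k+\frac12}+C\,\frac{1+\log N}{N}+C_F\,\epsilon .
\]
Let $\epsilon\to0$, and then $N\to\infty$. We are left with $c\,\delta^{\gamma+1}\leq C\delta^{k+\frac12}$ for all $\delta\in(0,\frac12]$, which forces $k\leq\gamma+\frac12$. Lemma \ref{lem:averaging} is proved. \qed

\section{Irregularity of worm sublaplacians}\label{sec:worm}

\subsection{Worm domains and their sublaplacians}
Let $\alpha\in\R\setminus\{0\}$, let $I=[2a,2b]$ with $a<b$, and let $\eta:\R\to[0,\infty)$ be smooth with zero set $I$. The worm domain $\Omega$ is the subset of $\{z_1\neq0\}\subseteq\mathbb{C}^2$ where
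\[
\rho=|w-1|^2-1+\eta(\log|z_1|^2),\qquad w=z_2e^{-i\alpha\log|z_1|^2},
\]
is negative. The function $\eta$ is chosen so that $\Omega$ is smooth, bounded and pseudoconvex \cite{DF1977}. The boundary $M$ contains the annulus $\Sigma=\{z_2=0,\ \log|z_1|^2\in I\}$, near which $z=z_1$ and $t=\operatorname{Im}w$ are coordinates on $M$. Define real vector fields $X_1,X_2$ on $M$ by
\[
X_1-iX_2=Z=-e^{i\alpha\log|z_1|^2}\left(\frac{\partial\rho}{\partial z_2}\frac{\partial}{\partial z_1}-\frac{\partial\rho}{\partial z_1}\frac{\partial}{\partial z_2}\right).
\]
Let $\mu$ be a smooth positive measure of mass one whose density in the coordinates $(\operatorname{Re}z,\operatorname{Im}z,t)$ equals $1$ on $\Sigma$. The operators $P=X_1^\dagger X_1+X_2^\dagger X_2$ so obtained are the \emph{worm sublaplacians} of \cite[Section 4.3]{DallAra2026}.

\subsection{Computing a phase and a barrier}
Write $z=e^{\sigma+i\theta}$. Let $S=\{a<\sigma<b\}$ be the interior of $\Sigma$, and let $U=S\times(-1,1)$ be the open subset of $M$ where $a<\sigma<b$ and $w=1-\sqrt{1-t^2}+it$ with $|t|<1$. From now on, $O(t^s)$ stands for an element of $t^sC^\infty(U)$.

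\begin{prp}\label{prp:worm}
The fields $X_1,X_2$ are tangent to $S$, and $\phi=\theta+\frac{\log t}{2\alpha}$ is a phase. A barrier of exponent $\gamma>0$ exists whenever
\begin{equation}\label{eq:gamma}
4\alpha^2\gamma(\gamma+1)>\frac{\pi^2}{(b-a)^2}.
\end{equation}
\end{prp}

\begin{proof}
The coefficient of $\partial/\partial z_1$ in $Z$ is $1-\bar w$, and $\partial/\partial z_2$ annihilates $z_1$, $\bar z_1$ and $\bar w$. Hence
\[
Zz=1-\bar w,\qquad Z\bar z=0,\qquad Z\bar w=i\alpha z^{-1}\bar w(1-\bar w).
\]
On $U$, the function $\bar w=-it+O(t^2)$ depends on $t$ alone, so $Zt=i\alpha z^{-1}t+O(t^2)$, in agreement with \cite[Proposition 4.1]{DallAra2026}. Since $2z\partial_z=\partial_\sigma-i\partial_\theta$, we obtain
\begin{equation}\label{eq:Z}
e^{i\theta}Z=\tfrac12e^{-\sigma}(\partial_\sigma-iD)+tW,\qquad D=\partial_\theta-2\alpha t\partial_t,
\end{equation}
where $W$ is a smooth complex vector field tangent to $S$. This proves tangency. Moreover $\partial_\sigma\phi=D\phi=0$ and $W\phi\in C^\infty(U)$, so $\phi$ is a phase.

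A pointwise rotation of the pair $(X_1,X_2)$ does not change $|X_1u|^2+|X_2u|^2$, and so does not change $P$. We may therefore compute $P$ from the real and imaginary parts of \eqref{eq:Z}, with $d\mu=(1+O(t))e^{2\sigma}d\sigma\,d\theta\,dt$. When $P$ acts on $t^\gamma C^\infty(U)$, the term $tW$ and the factor $1+O(t)$ contribute only $O(t^{\gamma+1})$. Without them, $P$ becomes $-\frac14e^{-2\sigma}(\partial_\sigma^2+(D-2\alpha)D)$. Thus, for $\psi=\psi(\sigma)$,
\begin{equation}\label{eq:indicial}
P(\psi t^\gamma)=-\tfrac14e^{-2\sigma}\bigl(\psi''+4\alpha^2\gamma(\gamma+1)\psi\bigr)t^\gamma+O(t^{\gamma+1}).
\end{equation}

By \eqref{eq:gamma} there is $\kappa>\pi/(b-a)$ with $\kappa^2<4\alpha^2\gamma(\gamma+1)$. Take the central positive arch of $\cos\bigl(\kappa(\sigma-\frac{a+b}{2})\bigr)$ and extend it by zero. This function has compact support in $(a,b)$, and $\partial_\sigma^2+\kappa^2$ maps it to a sum of two positive point masses. Convolving it with a narrow nonnegative mollifier gives a nonzero $\psi\in C_c^\infty(a,b)$ with $\psi\geq0$ and $\psi''+\kappa^2\psi\geq0$. By \eqref{eq:indicial}, $\psi t^\gamma$ is a barrier, with $\lambda_0=\frac14e^{-2b}(4\alpha^2\gamma(\gamma+1)-\kappa^2)$.
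\end{proof}

\subsection{Proof of the main theorem}
The next statement contains \cite[Theorem 4.5]{DallAra2026}.

\begin{thm}[Failure of exact regularity]\label{thm:worm}
Let $P$ be any worm sublaplacian, and let $k\geq2$ be an integer with
\[
k>s_0:=\sqrt{\frac14+\frac{\pi^2}{\alpha^2|I|^2}}.
\]
Then there is $f\in H^k(M)$ of zero average such that $Pu=f$ has no solution in $H^k(M)$. In particular, $P$ is not exactly regular of order $k$.
\end{thm}

\begin{proof}
Choose $\gamma>1$ with $s_0<\gamma+\frac12<k$. Since $|I|=2(b-a)$, the inequality $s_0<\gamma+\frac12$ is equivalent to \eqref{eq:gamma}. Proposition \ref{prp:worm} provides a phase and a barrier of exponent $\gamma$. By Lemma \ref{lem:averaging}, $P$ is not solvable in $H^k$.
\end{proof}

\subsection{A remark on other characteristic surfaces}\label{sec:general}
Let $M$ be a closed oriented three-manifold, and let $\xi$ be a nowhere vanishing one-form with $\xi\wedge d\xi\geq0$. The basic example is the boundary of a smooth bounded pseudoconvex domain in $\mathbb{C}^2$, with $\ker\xi$ the complex tangent bundle. Let $S\subseteq M$ be an embedded orientable surface tangent to $\ker\xi$.

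We recall a computation from \cite[Section 4.10]{DallAra2026}, which goes back to Boas and Straube \cite{BS1993}. In tubular coordinates $(x,t)$ around $S$, division by $\xi(\partial_t)$ puts $\xi$ in the form
\[
\xi_0=dt+t\omega+t^2\omega',
\]
where $\omega$ is a one-form on $S$. The three-form $\xi_0\wedge d\xi_0=t\,dt\wedge d\omega+O(t^2)$ does not change sign, so $\omega$ is closed. Replacing $t$ by $e^{g(x)}t$ replaces $\omega$ by $\omega-dg$. For a pseudoconvex boundary, $[\omega]\in H^1_{\mathrm{dR}}(S;\R)$ is the D'Angelo class of $S$.

\begin{thm}\label{thm:general}
Assume that $[\omega]\neq0$. Let the $X_j$ be any vector fields spanning $\ker\xi$ at each point, and let $\mu$ be any smooth positive measure of mass one. Then, for all large $k$, the operator $P$ is not solvable in $H^k$.
\end{thm}

\begin{proof}
The form $\omega$ has a nonzero period along some smooth simple closed curve. Replace $S$ by a small annular neighborhood $(-2,2)_\sigma\times\T_\theta$ of this curve. After a change $t\mapsto e^gt$, we may assume that $\omega=\beta^{-1}d\theta$ with $\beta\neq0$. The equation $\xi_0(X_j)=0$ reads $X_jt=-\beta^{-1}tX_j\theta+O(t^2)$, so $\theta+\beta\log t$ is a phase.

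For the barrier we use an exponential, as in Hopf's lemma. Let $p(\sigma)=(1-\sigma^2)^{-1}$, and let $\psi=e^{-p}$ for $|\sigma|<1$ and $\psi=0$ elsewhere. For $|\sigma|<1$, put $h=\gamma\log t-p$, so that
\[
P(\psi t^\gamma)=\Bigl(Ph-\sum_j(X_jh)^2\Bigr)\psi t^\gamma .
\]
The functions $X_jh$ and $Ph$ extend smoothly to $t=0$, where $X_jh=-(\gamma\beta^{-1}d\theta+p'd\sigma)(X_j)$. Since the $X_j$ span $TS$, at $t=0$ we have
\[
Ph-\sum_j(X_jh)^2\leq C\bigl(\gamma+|p'|+|p''|\bigr)-c\bigl(\gamma^2+|p'|^2\bigr),
\]
with $C,c>0$ independent of $\gamma>1$. As $|\sigma|\to1$ we have $|p'|+|p''|=o(|p'|^2)$, so the terms involving $p$ have a sum that is bounded above. For large $\gamma$ the right hand side is thus at most $-1$, and $\psi t^\gamma$ is a barrier. Lemma \ref{lem:averaging} completes the proof.
\end{proof}

In particular, worm sublaplacians fail to be exactly regular whatever frame and measure are used to define them. The last paragraph of \cite{DallAra2026} proposes extending its analysis to the generalized worms of \cite{DM2023}. Theorem \ref{thm:general} gives the failure of exact regularity for all of those whose D'Angelo class is nonzero.

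\end{document}
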